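# Online Matching with Convex Delay Costs: Tight Bounds in the Number of Requests

Claude

*Autonomous unpublished manuscript*

## Abstract

In Min-cost Perfect Matching with Delays (MPMD), requests appear over time in a metric space and must be paired, at a cost of distance plus waiting penalties. For the convex penalty $f(t)=t^\alpha$ with $\alpha>1$, Liu, Pan, Wang and Wattenhofer gave a deterministic algorithm that is $O(k)$-competitive on $k$-point uniform spaces and $O(k\Delta)$-competitive on $k$-point spaces of aspect ratio $\Delta$. We determine the deterministic competitive ratio in terms of the number $m$ of requests. It is $\Theta(m^{\gamma})$, where $\gamma=\frac{\alpha-1}{2\alpha-1}<\frac12$. The upper bound holds on every metric space, finite or infinite, and the algorithm knows neither the space nor $m$ in advance. On $k$-point uniform spaces we improve $O(k)$ to $O(\min\{k,m^\gamma\})$, which is optimal for all $k$ and $m$. For every convex penalty of polynomial growth, we determine the ratio up to a factor $O(\log m)$.

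## 1 Introduction

Matching with delays was proposed by Emek, Kutten and Wattenhofer [11]. A platform receives requests over time and has to pair them. It pays a *space cost* for the distance between partners and a *time cost* $f(t)$ for each request that waits for time $t$. We call this problem $f$-MPMD.

Liu, Pan, Wang and Wattenhofer [15] modelled impatient customers by taking $f$ convex. Their main theorem gives, for $f(t)=t^\alpha$ with $\alpha>1$, a deterministic $O(k)$-competitive algorithm on the $k$-point uniform space. On a $k$-point space of aspect ratio $\Delta$ the bound becomes $O(k\Delta)$. They also showed that $\Omega(k)$ is unavoidable on uniform spaces when inputs may be arbitrarily long.

A bound in terms of $k$ says little when the space is very large, and nothing when it is infinite or unknown. This is the usual situation when a location is a position on a map or a player's profile. For linear $f$, a long line of work therefore measures the ratio by the number $m$ of requests, and polylogarithmic bounds are now known. We are not aware of any such result for $t^\alpha$ with $\alpha>1$.

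We settle this case for deterministic algorithms. Throughout,

$$\gamma=\frac{\alpha-1}{2\alpha-1},$$

and hidden constants depend only on $\alpha$. Our algorithm $\mathcal A$ is deterministic, knows $f$, and learns distances only as requests arrive.

**Theorem 1.** *Let $f(t)=t^\alpha$ with $\alpha>1$. On every metric space, $\mathcal A$ is $O(m^\gamma)$-competitive on inputs of at most $m$ requests.*

For quadratic time cost the ratio is $O(m^{1/3})$, and for every $\alpha$ it is $O(\sqrt m)$. The exponent cannot be lowered, even on a uniform space that is known in advance.

**Theorem 2.** *Let $f(t)=t^\alpha$ with $\alpha>1$. On a $k$-point uniform space, every deterministic algorithm has competitive ratio $\Omega(\min\{k,m^\gamma\})$ on inputs of at most $m$ requests.*

Combining $\mathcal A$ with the algorithm of [15] sharpens the main theorem of that paper to a bound that is tight in both parameters.

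**Theorem 3.** *Let $f(t)=t^\alpha$ with $\alpha>1$. On a $k$-point uniform space, one deterministic algorithm is $O(\min\{k,m^\gamma\})$-competitive on inputs of at most $m$ requests, for all $m$ simultaneously.*

The method is not limited to monomials. Call $f$ *admissible* if it is convex, $f(0)=0$, $f(t)>0$ for $t>0$, and there is $\alpha\ge1$ with $f(ct)\le c^\alpha f(t)$ for all $c\ge 1$ and $t\ge0$. For integers $n\ge1$ and reals $z\ge1$, put

$$\lambda(n)=\sup_{s>0}\frac{n\,f^{-1}(s/n)}{f^{-1}(s)},\qquad \Gamma(z)=\max\{\lambda(n): n\lambda(n)\le z\}.$$

Thus $\lambda(n)$ measures how much more time $n$ short waits can cover than one wait of the same total cost.

**Theorem 4.** *Let $f$ be admissible, and consider inputs of at most $m$ requests.*

*(a) On every metric space, $\mathcal A$ has competitive ratio $O\big(\sum_{0\le j\le \log_2 m}\Gamma(m/2^j)\big)$. In particular, the ratio is $O(\Gamma(m)\log m)$.*

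*(b) On a suitable uniform space, every deterministic algorithm has competitive ratio $\Omega(\Gamma(m))$.*

The two bounds agree whenever the sum in (a) is dominated by a geometric series with first term $O(\Gamma(m))$. For example, a polynomial of degree $\alpha\ge2$ with nonnegative coefficients and $f(0)=0$ has $\lambda(n)=n^{1-1/\alpha}$, so its ratio is $\Theta(m^\gamma)$.

## 2 Related Work

For linear time cost on a known $k$-point space, Azar, Chiplunkar and Kaplan [3] improved the bound of [11] to a randomized $O(\log k)$. Ashlagi et al. [2] proved a lower bound of $\Omega(\log k/\log\log k)$.

On unknown spaces, the deterministic ratio for linear time cost went from $O(m^{2.46})$ [8] to $O(m)$ [7], $O(m^{0.59})$ [5] and $O(\log^5m)$ [10]. Kuo [14] obtained $O(\log m)$ for the bipartite problem, and Ahmadian et al. [1] gave a framework for linear and concave delays. Theorem 4 yields $O(\log m)$ for linear $f$, but we claim no novelty for that case.

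Concave time costs were treated by Azar, Ren and Vainstein [6] and by Deryckere and Umboh [9]. Azar et al. [4] handle "noncrossing" delay functions, in which an older request never accrues cost faster than a younger one. This condition excludes $t^\alpha$ with $\alpha>1$.

The closest work is [15], together with that of Gan, Sun and Umboh [12]. The latter gives constant ratio on uniform spaces for polynomials with $f'(0)>0$. For such $f$, Theorem 4(b) uses a uniform space whose distance depends on $m$, so it says nothing about a fixed distance.

Several of our ingredients have earlier sources.

- The lower bound is a quantitative version of the dense request streams of [15].
- Describing a partial matching by parities is standard; see for example [12].
- Our retraction rule weighs the edges of a path asymmetrically, as do Raghvendra's net-cost augmenting paths [17].
- Counting disjoint balls scale by scale is familiar from online Steiner trees [13].
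- Moving a single token is a relative of layered graph traversal [16].

## 3 Preliminaries

### 3.1 Problem Statement

Let $(V,\mu)$ be a metric space. An input $R$ consists of an even number of requests. A request $\rho$ has a location $\ell(\rho)$ and an arrival time $t(\rho)$. When it arrives, the algorithm learns its distances to the earlier requests. Matching $\rho$ with $\rho'$ at time $T\ge\max\{t(\rho),t(\rho')\}$ costs

$$\mu(\ell(\rho),\ell(\rho'))+f(T-t(\rho))+f(T-t(\rho')).$$

Every request must be matched. Let $\mathrm{OPT}$ be the least offline cost. An algorithm is $c$-competitive on a class of inputs if its cost is at most $c\cdot\mathrm{OPT}$ on each of them. There is no additive constant, and we do not consider running time.

From now on $f$ is admissible, hence continuous, strictly increasing and unbounded. Convexity makes $f(t)/t$ nondecreasing and makes $f(a+h)-f(a)$ nondecreasing in $a$. In particular, $f(a+h)\ge f(a)+f(h)$. The growth condition gives

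$$f^{-1}(\varepsilon s)\le \varepsilon^{1/\alpha}f^{-1}(s)\qquad(0<\varepsilon\le1). \tag{1}$$

Consequently $1\le\lambda(n)\le n^{1-1/\alpha}$.

**Lemma 1.** *For every $z\ge1$ there is an integer $n\ge1$ with $\lambda(n)\le2\Gamma(z)$ and $z/n\le2\Gamma(z)$. If $f(t)=t^\alpha$ with $\alpha>1$, then $z^\gamma/2\le\Gamma(z)\le z^\gamma$.*

*Proof.* Let $n_0$ be the largest integer with $n_0\lambda(n_0)\le z$, and take $n=n_0+1$. Then $z/n<\lambda(n)\le\frac{n}{n_0}\lambda(n_0)\le2\Gamma(z)$.

For $t^\alpha$ we have $\lambda(i)=i^{1-1/\alpha}$, so $i\lambda(i)=\lambda(i)^{1/\gamma}$ for all $i$. This gives $\Gamma(z)\le z^\gamma<\lambda(n)\le 2\Gamma(z)$. ∎

### 3.2 Notation and Terminology

A *site* is a pair $p=(\ell(p),t(p))$ at which at least one request of $R$ arrives. We write $\mu(p,q)$ for $\mu(\ell(p),\ell(q))$. In the complete graph on all sites, give the edge $pq$ the positive weight

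$$\omega(p,q)=\mu(p,q)+f(|t(p)-t(q)|).$$

Let $d$ be the shortest-path distance in this graph. Note that $d\ge\mu$.

Fix an optimal matching, and let $J^*$ be the set of edges whose two sites it joins an odd number of times. Then $\omega(J^*)\le\mathrm{OPT}$. A site has odd degree in $J^*$ exactly when it receives an odd number of requests.

The *radius* of a site $p$ at time $t$ is

$$r_p(t)=\min_q\big\{d(p,q)+f(\max\{0,t-t(q)\})\big\}.$$

It is the cheapest way to get from $p$ to time $t$. It is continuous, nondecreasing and unbounded in $t$, and it vanishes for $t\le t(p)$. Moreover,

$$|r_p(t)-r_q(t)|\le d(p,q),\qquad\text{and}\qquad d(p,q)\ge r_p(t)\ \text{ if } t(q)\ge t. \tag{2}$$

For $t>t(p)$, the minimum is attained by a path whose sites are all earlier than $t$. To see this, stop a minimizing path just before its first site of time at least $t$. Fix such a path, call it the *route* of $(p,t)$, and call its last site the *tip*.

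It follows that $r_p(t)>0$ for $t>t(p)$. Radii, routes, and distances from $p$ smaller than $r_p(t)$ can all be computed online. If $q$ is the tip of $(p,t)$, then (2) gives $r_q(t)=f(t-t(q))$.

Finally, a *token schedule* is the following relaxation of a matching. Each arriving request puts a token on its site. The schedule performs finitely many operations on sites that have already appeared:

- move a token from $p$ to $q$, at cost $\mu(p,q)$;
- create two tokens on one site, or remove two tokens from one site, at no cost.

Keeping a token on $p$ during $[t,t']$ costs $f(t'-t(p))-f(t-t(p))$. In the end no token may remain. Unlike a request, a token becomes young again when it moves to a recent site.

## 4 Algorithm and Analysis

### 4.1 Basic Ideas

This subsection is informal and is not used in the proofs.

A stream of requests can carry an unmatched request through time. Suppose that pairs arrive at one point at $n$ evenly spaced moments during a period of length $T$. Matching each pair to itself is free. Alternatively, we can match the waiting request to one member of each pair and keep the other, at total cost $T^\alpha/n^{\alpha-1}$.

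To make an online algorithm pay $h$ while the optimum pays $O(1)$, an adversary can offer $h$ such streams for about $h$ time units each. It repeatedly stops the one that the algorithm is using. Each stream needs about $h^{\alpha/(\alpha-1)}$ requests, so $m\approx h^{1/\gamma}$. The upper bound says that nothing worse is possible, and its proof has three parts.

First, we must decide which tokens to pair. Greedy pairing can lose a polynomial factor [18]. We therefore remember our earlier moves and let a token *retract* along them whenever this shortens the record substantially. A token that cannot retract and is far from the others certifies that the optimum spends a lot nearby. We open a *station* there.

Second, the token of a station of size $g$ must be kept young. It follows the cheapest way forward from some base site, and chooses a new base whenever it has spent about $g$. We show that many changes of base require many requests.

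Third, the token schedule is turned into a matching at a constant loss.

### 4.2 Algorithm Description

The algorithm simulates a token schedule and derives its matches from it.

**Stations.** A station is a site together with a *size* $g\in\{2^i:i\in\mathbb Z\}$. A station opened at $y$ at time $t$ gets the size determined by $g/4<r_y(t)\le g/2$. It closes when $r_y$ reaches $g$. An open station is *loaded* or *empty*, and it is loaded when it opens.

We also keep a set $J$ of edges, initially empty. To *flip* a path is to replace $J$ by its symmetric difference with the path. At each time $t$ the following rules are applied in order.

1. *Fresh sites.* Let $t_0<t$ be the latest arrival time. Let $\eta$ be the least weight of an edge between sites of time at most $t_0$, or $1$ if there is no such edge. Suppose that requests arrive at $t$, or a station is due to close at $t$, or $f(t-t_0)=\eta$. Then open a station at every fresh site (see Rule 3), which ceases to be fresh.

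2. *Closing.* Close the stations that are due, one at a time. If the station was loaded, its token becomes the *courier*. It starts at the station and proceeds as follows, with $y$ denoting its current site.
   - *Retraction.* While some simple path $Q$ from $y$ through sites earlier than $t$ satisfies $\omega(Q\cap J)>3\,\omega(Q\setminus J)$, flip $Q$ and move the courier to its other end.
   - *Deposit.* Let $r=r_y(t)$. If an open station $x$ has $d(y,x)\le r/4$, flip a shortest path from $y$ to $x$ and move the courier to $x$. Then change $x$ from empty to loaded or from loaded to empty. In the latter case the courier is removed together with the token of $x$.
   - *Opening.* If there is no such station, open one at $y$.

3. *Arrivals.* On each new site, remove tokens in pairs. If one token remains, the site is *fresh*, and the token stays there.

Retraction terminates because it decreases $\omega(J)$. The rules preserve the following invariant, in which the fresh sites, the loaded open stations and the courier are called *marks*.

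> **(I)** For each site $p$ handled so far, the number of marks on $p$ has the same parity as $\deg_J(p)$ plus the number of requests at $p$.

**Couples.** The loaded open stations of each size $g$ are divided into *couples* and *singles*. When a station becomes loaded, it is coupled with a single of the same size within $\mu$-distance $6g$, if there is one. Otherwise it becomes a single. The two tokens of a new couple are brought together and removed.

When a coupled station is about to be emptied or closed, two tokens are created and placed on the two stations, and the partner is treated as newly loaded. Thus

> **(S)** singles of the same size $g$ are always more than $6g$ apart in $\mu$, and hence in $d$.

**Segments.** While a station $x$ of size $g$ is a single, its token runs a sequence of *segments*. A segment starting at time $a$ moves the token to the tip $p$ of $(x,a)$, called its *base*. Put

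$$s(t)=r_p(t),\qquad\theta(t)=f^{-1}(s(t)).$$

Whenever the token's site $u$ satisfies $t-t(u)=2\theta(t)$, the token moves to the tip of $(p,t)$. The segment is *complete* at the first time $b$ with

$$(b-a)\,\frac{s(b)}{\theta(b)}=g, \tag{3}$$

and then the next segment starts. If $x$ ceases to be a single earlier, the segment is *interrupted* and the token returns to $x$.

**Links.** The actual matches are produced as follows. All tokens and all pending requests are paired by *links*. Each link has a weight $w$, and every cost paid by a token is added to the weight of its link.

- Two tokens created together get a link of weight $0$.
- When two tokens are removed, their links are fused and the weights are added. If the two tokens shared a link, it is discarded. If the fused link joins two requests, they are matched and the link is *retired*.
- A request arriving at site $q$ is linked to its own token with weight $0$. An older link of weight $w$ is *triggered* if it joins a request to a token within $\mu$-distance $w/2$ of $q$. Take the triggered links, add the new link if their number is odd, and split them into pairs. For each pair, match the two requests and retire both links. Then join the two tokens by a new link whose weight is their $\mu$-distance.

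The weight of a link is always at least the $\mu$-distance between its ends.

### 4.3 Competitive Analysis

Fix an input. We analyse either the whole run, or the part of it that precedes some application of Rule 3. Let $m$ bound the number of requests handled in this part. In both cases $\mathrm{OPT}$ refers to the whole input.

Let $N_g$ be the number of stations of size $g$, let $S_g$ be the number of their complete segments, and put $\Sigma=\sum_g gN_g$.

#### 4.3.1 Stations

**Lemma 2.** $N_g\le\min\{m,\ 128\,\mathrm{OPT}/g\}$.

*Proof.* View each edge as an interval of length $\omega$, and put $h=g/32$. We prove two claims about a station of size $g$ opened at $y$:

(i) it is at distance more than $2h$ from every earlier station of size $g$;

(ii) the ball of radius $h$ around $y$ contains length at least $h/4$ of $J^*$.

By (i), these stations occupy distinct sites and their balls are disjoint, so the lemma follows. Let $t$ be the opening time and $r=r_y(t)\in(g/4,g/2]$.

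Suppose that $y$ is opened by Rule 1. Every edge at $y$ weighs at least $f(t-t(y))$, which therefore equals $r$. No station was opened at $y$ before, so (i) holds. Since $y$ has an odd number of requests, $J^*$ has an edge at $y$, and (ii) holds.

Suppose that $y$ is opened by Rule 2. Every open station is farther than $r/4>2h$ from $y$. A closed station $x$ of size $g$ has $r_x(t)\ge g$, so $d(x,y)\ge g/2$ by (2). This proves (i).

There are no fresh sites during Rule 2. By (I), the site $y$ has odd degree in $J\triangle J^*$. Every other site of odd degree is a loaded open station or has time at least $t$. Hence $J\triangle J^*$ contains a simple path from $y$ to such a site, and this path has weight more than $2h$.

Let $Q'$ be its shortest initial part of weight at least $h$, let $e$ be the last edge of $Q'$, and let $Q''=Q'-e$. Since $\omega(Q'')<h<r$, all sites of $Q''$ are earlier than $t$ by (2). Edges of the path that are not in $J$ belong to $J^*$.

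- If $e\in J$, then all sites of $Q'$ are earlier than $t$. No retraction is possible, so $\omega(Q''\cap J^*)=\omega(Q'\setminus J)\ge\omega(Q')/4\ge h/4$.
- If $e\in J^*$, the same reasoning gives $\omega(Q''\cap J^*)\ge\omega(Q'')/4$. We add the initial piece of $e$ of length $h-\omega(Q'')$, which brings the total to at least $h/4$.

In both cases the length found lies in the ball, proving (ii). ∎

The sizes of stations are also bounded away from zero on a given input. Indeed, a site $y$ can become a station no sooner than the first application of Rule 1 or 2 after its arrival, which is strictly later than $t(y)$. So there are finitely many stations. All of them eventually close, and then no token remains.

**Lemma 3.** *The token schedule costs $O\big(\sum_g g\,(N_g+S_g)\big)$.*

*Proof.* Consider first a segment with base $p$ at a station $x$ of size $g$. While $x$ is open, $d(x,p)\le g$, so $s(t)\le2g$ by (2). The token thus stays within distance $3g$ of $x$, and the initial move and any final return cost $O(g)$.

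Call $t-t(u)$ the *age* of the token's site $u$. At the start, and after each later move, the age is at most $\theta(t)$. By continuity it never exceeds $2\theta(t)$. Waiting therefore costs at a rate of at most

$$\frac{f(4\theta(t))}{2\theta(t)}\le 4^\alpha\,\frac{s(t)}{\theta(t)}.$$

A later move at time $t$ joins two sites within distance $s(t)$ of $p$, so it costs at most $2s(t)$. At least $\theta(t)$ time has passed since the preceding move. As $s(t)/\theta(t)$ is nondecreasing, (3) shows that the whole segment costs $O(g)$. These time gaps and (3) also show that the schedule has finitely many operations.

Next let $A$ and $B$ be the total weights of the paths flipped by deposits and by retractions. A retraction along $Q$ lowers $\omega(J)$ by more than $\omega(Q)/2$, so $B\le2A$.

By (2), a courier from a station of size $g$ ends its retractions with radius $r$ at most $g$ plus their total weight. The sum of these radii over all couriers is at most $\Sigma+B$. Hence $A\le(\Sigma+B)/4$, which gives $A\le\Sigma/2$ and $B\le\Sigma$. The couriers' moves cost at most $A+B$.

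A station $x$ that receives a deposit has size less than $4r_x(t)\le5r$. Summing the size of the affected station over all openings, closings and deposits therefore gives at most $\Sigma+\Sigma+5(\Sigma+B)\le12\Sigma$. Such an event at size $g$ breaks at most one couple, forms at most one couple and interrupts at most one segment, for a cost of $O(g)$.

Segments still in progress cost $O(\Sigma)$ in total. Finally, the wait on a fresh site costs at most half the size of the station opened there. ∎

#### 4.3.2 Segments

Fix a size $g$ and an integer $n\ge1$, and put $L=2\lambda(n)\le2n$. We show that

$$S_g=O\big(\lambda(n)N_g+m/n\big). \tag{4}$$

For a complete segment $i$ at a station of size $g$, let $x_i$ be the station, $p_i$ the base, and $[a_i,b_i]$ the time span. Put $s_i=r_{p_i}(b_i)\le2g$ and $\theta_i=f^{-1}(s_i)$. By (3),

$$b_i-a_i=g\,\theta_i/s_i. \tag{5}$$

The *window* of the segment is $I_i=[a_i-L\theta_i,\ a_i]$. The segment is called

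- *light* if $s_i\le g/L$;
- *steep* if it is not light and $r_{x_i}$ grows by at least $s_i/8$ over $I_i$;
- *flat* otherwise.

The first lemma says that a cheap path over a long period visits many sites.

**Lemma 4.** *Let $s>0$ and $\theta=f^{-1}(s)$. Divide an interval $[c,c+L\theta]$ into $2n$ equal open slots. Suppose that reals $t_0,\dots,t_l$ satisfy $t_0\le c$, $t_l\ge c+L\theta$ and $\sum_j f(|t_j-t_{j-1}|)\le s$. Then at least $n$ slots contain one of these reals.*

*Proof.* A slot has length $\lambda(n)\theta/n\ge f^{-1}(s/n)$. Each empty slot lies between two consecutive terms of the sequence. By superadditivity, a step that passes over $e$ empty slots contributes at least $es/n$ to the sum. So at most $n$ slots are empty. ∎

**Lemma 5.** *There are at most $m/n$ light segments.*

*Proof.* A light segment has $b_i-a_i\ge L\theta_i$ by (5). Apply Lemma 4 to the interval $[a_i,a_i+L\theta_i]$ and to the times along the route of $(p_i,b_i)$, followed by $b_i$. We obtain $n$ sites with times in $(a_i,b_i)$, all within distance $3g$ of $x_i$.

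If two segments obtained a common site, they would overlap in time and their stations would be within distance $6g$. Segments of one station do not overlap, so this contradicts (S). ∎

**Lemma 6.** *Each station has at most $24L$ steep segments.*

*Proof.* Go through the steep segments of the station $x$ by decreasing $s_i$, and select a segment if its window is disjoint from those already selected. The radius $r_x$ is nondecreasing and stays at most $g$ until $x$ closes. Hence the selected segments satisfy $\sum s_i\le8g$.

Assign each steep segment $h$ to a selected segment $i$ with $s_i\ge s_h$ whose window meets $I_h$. Then $|a_h-a_i|\le L\theta_i$. Since $f(t)/t$ is nondecreasing, (5) shows that segment $h$ lasts at least $g\theta_i/s_i$.

The segments of $x$ do not overlap. So the number assigned to $i$ is at most $2Ls_i/g+1\le3Ls_i/g$, where we used $s_i>g/L$. Summing over the selected segments gives $24L$. ∎

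It remains to count the flat segments. We attach to each a path that lies in its past, and show that these paths overlap little.

**Lemma 7.** *For each flat segment $i$, the route of $(x_i,a_i)$ has a final part $\Pi_i$ such that*

$$\omega(\Pi_i)+f(a_i-t(p_i))<s_i/8, \tag{6}$$

*and $\Pi_i$ has sites in at least $n$ of the $2n$ slots of $I_i$.*

*Proof.* Drop the index $i$ and put $c=a-L\theta$. The station is open at time $a$, so $r_x(a)>g/4\ge s/8$. Flatness therefore gives $r_x(c)>0$, that is, $c>t(x)$.

The route has a site later than $c$. Otherwise we would have

$$r_x(a)-r_x(c)\ge f(a-t(p))-f(c-t(p))\ge f(L\theta)\ge s,$$

contrary to flatness. Let $v$ be the first such site, let $u$ be its predecessor, and let $\Pi$ be the part of the route from $v$ to $p$. We have

$$r_x(c)\le d(x,u)+f(c-t(u)),\qquad \omega(u,v)\ge f(c-t(u))+f(t(v)-c).$$

Therefore

$$f(t(v)-c)+\omega(\Pi)+f(a-t(p))\le r_x(a)-r_x(c)<s/8.$$

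This gives (6). Now apply Lemma 4 to the sequence consisting of $c$, the times along $\Pi$, and $a$. ∎

**Lemma 8.** *Let $i\ne j$ be flat segments with $d(\Pi_i,\Pi_j)\le\min\{s_i,s_j\}/8$. Then $s_i$ and $s_j$ differ by a factor of at least $6$.*

*Proof.* Each path lies within distance $g$ of its station, so $d(x_i,x_j)<6g$. By (S), the two segments do not overlap in time, say $b_i\le a_j$.

Starting at $p_i$, walk back along $\Pi_i$, cross to $\Pi_j$, follow it to $p_j$, and wait until $a_j$. By (6),

$$s_i=r_{p_i}(b_i)\le r_{p_i}(a_j)\le\frac{s_i}8+\frac{s_i}8+\frac{s_j}8.$$

Hence $s_j\ge6s_i$. ∎

**Lemma 9.** *There are $O(m/n)$ flat segments.*

*Proof.* For each flat segment $i$, choose a set $M_i$ of $n$ sites of $\Pi_i$ that lie in distinct slots of $I_i$.

Fix $i$, and list by increasing $s_j$ the flat segments $j$ with $s_j\ge s_i$ and $M_j\cap M_i\ne\emptyset$, including $i$ itself. Any two of their paths meet $\Pi_i$, so they are within distance $s_i/8$ by (6). By Lemma 8, the segment in position $h=0,1,\dots$ has $s_j\ge6^hs_i$. Since $g/L<s_i\le s_j\le2g$, we get $6^h<2L\le4n<6^n$. So the list has at most $n$ members.

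The window $I_i$ meets at most $2n\theta_i/\theta_j+2$ slots of $I_j$, and $\theta_i/\theta_j\le6^{-h/\alpha}$ by (1). Therefore

$$\sum_{j:\,s_j\ge s_i}|M_i\cap M_j|\le 2n\sum_{h\ge0}6^{-h/\alpha}+2n=O(n).$$

Let $F$ be the number of flat segments, and let $c_q$ count the sets $M_i$ that contain the site $q$. There are at most $m$ such sites. By the Cauchy–Schwarz inequality,

$$(Fn)^2=\Big(\sum_qc_q\Big)^2\le m\sum_qc_q^2=m\sum_{i,j}|M_i\cap M_j|=O(mFn).$$

Thus $F=O(m/n)$. ∎

Lemmas 5, 6 and 9 together prove (4).

#### 4.3.3 Competitive Ratio

**Lemma 10.** *The token schedule costs $O\big(\mathrm{OPT}\cdot\sum_{0\le j\le\log_2m}\Gamma(m/2^j)\big)$.*

*Proof.* If $\mathrm{OPT}=0$, there is no station by Lemma 2, and the cost is zero. Otherwise let $g_0$ be the largest power of two not exceeding $128\,\mathrm{OPT}$. By Lemma 2, every size has the form $g=2^{-j}g_0$ with $j\ge0$, and $N_g\le\min\{m,2^{j+1}\}$.

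If $2^j\le m$, use (4) with the integer $n$ that Lemma 1 provides for $z=m/2^j$. This gives $N_g+S_g=O(2^j\Gamma(z))$, and so

$$g(N_g+S_g)=O\big(\mathrm{OPT}\cdot\Gamma(m/2^j)\big).$$

If $2^j>m$, use (4) with $n=1$ to get $g(N_g+S_g)=O(gm)$. These terms sum to $O(\mathrm{OPT})$. Now apply Lemma 3. ∎

**Lemma 11.** *Applied to any online token schedule of cost $C$, the link rules match all requests at cost $O(C)$.*

*Proof.* Every pending request is linked to a token, and no token remains at the end. So all requests are matched.

Let $W$ be the total weight of the retired links. When two links of weights $w,w'$ are retired at an arrival, the link that replaces them weighs at most $(w+w')/2$. All other weight comes from the schedule. Hence $W\le C+W/2$, that is, $W\le2C$.

The match made from those two links has space cost at most $\frac32(w+w')$. A match made by fusion has space cost at most the weight of the fused link. So the total space cost is at most $\frac32W$.

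It remains to show that a request $\rho$ whose link is retired with weight $w^*$ has time cost $O(w^*)$. While $\rho$ is pending, the weight $w$ of its link never decreases. The token end of the link changes its location, through moves or fusions, by at most the increase in $w$. No time passes while $w=0$.

For $i\ge0$, let *stage $i$* be the part of the run in which

$$(2/3)^{i+1}w^*<w\le(2/3)^iw^*.$$

Suppose that this stage starts at time $a$. We claim that, during the stage, the token linked to $\rho$ occupies only sites of time at most $a$.

Suppose instead that it occupies a site $q$ with $t(q)>a$. Then a request arrived at $q$ earlier in the same stage, when the weight was some $w$. Within the stage the weight grows by less than $w/2$ after that moment. So at that moment the token was within $\mu$-distance $w/2$ of $q$. The link was triggered and $\rho$ was matched, a contradiction.

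By the claim and convexity, if the stage lasts for time $T_i$, then the waiting costs added to the link during it total at least $f(T_i)$. Thus $f(T_i)\le(2/3)^iw^*$, and (1) gives $T_i\le(2/3)^{i/\alpha}f^{-1}(w^*)$. The total wait is at most $\kappa f^{-1}(w^*)$, where $\kappa=\big(1-(2/3)^{1/\alpha}\big)^{-1}$. It costs at most $\kappa^\alpha w^*$.

Each retired link has at most two requests, so the total time cost is at most $2\kappa^\alpha W$. ∎

*Proof of Theorems 4(a) and 1.* Lemmas 10 and 11 give Theorem 4(a). For $f(t)=t^\alpha$, Lemma 1 bounds the sum by $m^\gamma\sum_{j\ge0}2^{-j\gamma}=O(m^\gamma)$. ∎

*Proof of Theorem 3.* We use Theorem 1 of [15]: for $f(t)=t^\alpha$ with $\alpha>1$, there is a deterministic algorithm $\mathcal B$ of cost $O(k)\cdot\mathrm{OPT}$ on the $k$-point uniform space. (The definition in [15] permits an additive constant, but the proof uses none.)

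Simulate $\mathcal B$, and run our token schedule as long as at most $k^{1/\gamma}$ requests have arrived. If that number is never exceeded, the schedule costs $O(\min\{k,m^\gamma\})\cdot\mathrm{OPT}$ by Lemmas 10 and 1.

Otherwise $m^\gamma>k$. Stop just before handling the arrivals that exceed the threshold. By Lemma 10, the cost so far is $O(k)\cdot\mathrm{OPT}$.

Now undo every move made so far and perform every match made so far by $\mathcal B$. In each case, create two tokens on one of the two sites involved and move one of them to the other. On every site, the number of tokens then has the same parity as the number of requests pending under $\mathcal B$. Free creations and removals make these numbers equal.

From then on imitate $\mathcal B$, executing each of its matches by one move and one removal. The resulting schedule costs $O(k)\cdot\mathrm{OPT}$. Apply Lemma 11. ∎

## 5 Lower Bound for Deterministic Algorithms

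We adapt the streams of [15], making them as sparse as possible.

**Lemma 12.** *Let $\delta>0$, $\theta=f^{-1}(\delta)$ and $\tau=f^{-1}(\delta/n)$, where $n,h\ge1$ are integers with $h\theta\le n\tau$. Consider $h+1$ points at pairwise distance $\delta$. For every deterministic algorithm there is an input of at most $4nh$ requests on which the algorithm pays at least $h\delta$, while $\mathrm{OPT}\le3\delta$.*

*Proof.* One request arrives at time $0$, and all points are initially *alive*. For $1\le i\le h$, round $i$ is the interval $((i-1)\theta,i\theta]$.

At time $(i-1)\theta$, after the algorithm has acted, an odd number of requests are pending. Choose a point $u_i$ with an odd number of pending requests and declare it *dead*. It may be dead already, and dead points stay dead.

At every multiple of $\tau$ in $(0,h\theta]$, two requests arrive at each point that is alive. Some point $v$ survives all rounds, and one last request arrives there at time $h\theta$. There are at most $n$ such multiples, and at most $h$ points are alive in any round. So the input has at most $2+2nh\le4nh$ requests.

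No request arrives at $u_i$ during round $i$. If the algorithm matches a request at $u_i$ to another point in this round, it pays $\delta$. Otherwise the number pending at $u_i$ stays odd, so some request waits there for the whole round. By convexity this costs at least $f(\theta)=\delta$. In total the algorithm pays at least $h\delta$.

Offline, match the pairs at points other than $v$ on arrival, at no cost. List the initial request and the requests at $v$ in order of time, and match the first with the second, the third with the fourth, and so on. The space cost is at most $\delta$. There are at most $n+1$ matches, each with a wait of at most $\tau$. So $\mathrm{OPT}\le\delta+(n+1)\delta/n\le3\delta$. ∎

*Proof of Theorems 4(b) and 2.* We may assume $\Gamma(m)\ge4$, since otherwise the bounds are trivial. Choose $n$ with $n\lambda(n)\le m$ and $\lambda(n)=\Gamma(m)$. Choose $\delta$ with

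$$n f^{-1}(\delta/n)\ge\tfrac12\lambda(n)f^{-1}(\delta).$$

For every integer $1\le h\le\Gamma(m)/4$, Lemma 12 applies and uses at most $4nh\le m$ requests. It forces ratio at least $h/3$. Taking $h=\lfloor\Gamma(m)/4\rfloor$ proves Theorem 4(b).

For $f(t)=t^\alpha$, every $\delta$ satisfies the displayed condition. Taking $h=\min\{k-1,\lfloor\Gamma(m)/4\rfloor\}$ and using Lemma 1 proves Theorem 2. ∎

For $t^\alpha$ on an infinite uniform space, the optimum in this construction stays at most $3\delta$ while the online cost grows like $m^\gamma\delta$. The bound $\Omega(m^\gamma)$ therefore survives an additive constant in the definition of competitiveness.

## 6 Conclusion

For the time cost $t^\alpha$ with $\alpha>1$, the deterministic competitive ratio on inputs of $m$ requests is $\Theta(m^{(\alpha-1)/(2\alpha-1)})$. Uniform spaces already attain the worst case, and advance knowledge of the space saves at most a constant factor there. The exponent tends to $0$ as $\alpha\to1$ and to $1/2$ as $\alpha\to\infty$, which quantifies the separation between linear and convex delays found in [15].

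For general admissible $f$, the bounds of Theorem 4 can differ by a factor $O(\log m)$. Most of this factor is needed when $f$ is linear, by the $\Omega(\log m/\log\log m)$ lower bound that follows from [2] (see [10]). We have not determined the exact ratio for functions that are only slightly superlinear.

Our lower bound is for deterministic algorithms. We leave open the randomized ratio on an unknown space, and the best exponent on particular spaces such as the line.

## References

[1] S. Ahmadian, S. Chawla, R. Kumar, M. Purohit, and S. Zhang. A general framework for matching with delays. arXiv:2610.21285, 2026.

[2] I. Ashlagi, Y. Azar, M. Charikar, A. Chiplunkar, O. Geri, H. Kaplan, R. Makhijani, Y. Wang, and R. Wattenhofer. Min-cost bipartite perfect matching with delays. In *APPROX/RANDOM*, 2017.

[3] Y. Azar, A. Chiplunkar, and H. Kaplan. Polylogarithmic bounds on the competitiveness of min-cost perfect matching with delays. In *SODA*, 2017.

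[4] Y. Azar, J. Gan, S. Lewkowicz, X. Sun, and S. W. Umboh. Noncrossing is all you need: Beyond identical delay functions in online matching with delays on general metrics. arXiv:2611.05769, 2026.

[5] Y. Azar and A. Jacob Fanani. Deterministic min-cost matching with delays. In *WAOA*, 2018.

[6] Y. Azar, R. Ren, and D. Vainstein. The min-cost matching with concave delays problem. In *SODA*, 2021.

[7] M. Bienkowski, A. Kraska, H.-H. Liu, and P. Schmidt. A primal-dual online deterministic algorithm for matching with delays. In *WAOA*, 2018.

[8] M. Bienkowski, A. Kraska, and P. Schmidt. A match in time saves nine: Deterministic online matching with delays. In *WAOA*, 2017.

[9] L. Deryckere and S. W. Umboh. Online matching with set and concave delays. In *APPROX/RANDOM*, 2023.

[10] M. Dufay and R. Wattenhofer. A deterministic polylogarithmic competitive algorithm for matching with delays. In *SODA*, 2026.

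[11] Y. Emek, S. Kutten, and R. Wattenhofer. Online matching: Haste makes waste! In *STOC*, 2016.

[12] J. Gan, X. Sun, and S. W. Umboh. Online matching with size-based and convex delays. In *APPROX/RANDOM*, 2026. arXiv:2607.00536.

[13] M. Imase and B. M. Waxman. Dynamic Steiner tree problem. *SIAM Journal on Discrete Mathematics*, 4(3):369–384, 1991.

[14] T.-W. Kuo. A deterministic $O(\log m)$-competitive algorithm for online minimum cost bipartite matching with delays. arXiv:2611.01553, 2026.

[15] X. Liu, Z. Pan, Y. Wang, and R. Wattenhofer. Online matching with convex delay costs. arXiv:2203.03335, 2022. Short version: Impatient online matching, *ISAAC*, 2018.

[16] C. H. Papadimitriou and M. Yannakakis. Shortest paths without a map. *Theoretical Computer Science*, 84(1):127–150, 1991.

[17] S. Raghvendra. A robust and optimal online algorithm for minimum metric bipartite matching. In *APPROX/RANDOM*, 2016.

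[18] E. M. Reingold and R. E. Tarjan. On a greedy heuristic for complete matching. *SIAM Journal on Computing*, 10(4):676–681, 1981.
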